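\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\R{\mathcal{R}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Negative Virasoro constraints of the $q$-KP hierarchy]{Classification of String Equations and Negative Virasoro Constraints of the $q$-KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without assuming any reduction, we show that one negative Virasoro constraint on a $\tau$ function of the $q$-KP hierarchy confines all its $W_{1+\infty}$ constraints to a Weyl algebra. Such $\tau$ functions fall into exactly five classes, and in four of them we compute the constraints of all orders. It follows that two Virasoro constraints imply both the $p$-reduction and the string equation, that the known constraints on such solutions are the only ones, and that the generators $L_{-n}$, $n\ge2$, never annihilate a $q$-KdV $\tau$ function.
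\end{abstract}

\maketitle

\section{Introduction}

The $q$-KP hierarchy arises when the Jackson derivative $\partial_q$ takes the place of $\partial_x$ in the Lax formalism of the KP hierarchy. Its $\tau$ functions were constructed in \cite{Il,AHM}, and its additional symmetries in \cite{Tu}.

Linear constraints on $\tau$ functions come from two-dimensional gravity. A $p$-reduced KP $\tau$ function that satisfies the string equation obeys infinitely many Virasoro and $W$-constraints \cite{KS,FKN,AM}. Tian, He, Su and Cheng \cite{THSC} formulated the string equations of the $q$-KP hierarchy and stated negative constraints $L_{-n}\tau_q=0$, $n\ge1$, for the $q$-KdV hierarchy. Tian, He and Cheng \cite{THC} then gave the Virasoro constraints with $n\ge-1$ and the cubic $W$-constraints for every $p$. Recent work treats polynomial reductions \cite{GJYZ} and the Burgers--KdV hierarchy \cite{FGW}. In all these results the reduction is a hypothesis.

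Two papers on the classical hierarchy are closer to the converse problem. Plaza Mart\'in \cite{Pl} assumed that the whole half Witt algebra acts by first order operators. He found the normal form of such actions and determined the ring of functions that preserves an invariant subspace. Alexandrov \cite{Al} found $sl_2$ constraints for the Kontsevich--Penner model, and noted that they extend to a half Virasoro algebra inside $W_{1+\infty}$ only for special values of its parameter.

In this article we start from an arbitrary solution with a single negative constraint and determine which other constraints it can have. We prove the following.
\begin{enumerate}
\item All its $W_{1+\infty}$ constraints lie in one Weyl algebra. There are exactly five classes of solutions, and in four of them we find the constraints of all orders (Theorems 1--3).
\item Let $L_n$ be the Virasoro generators of the unreduced hierarchy. If $\tau_q$ is an eigenvector of $L_{-p}$, then the set of all $n$ for which it is an eigenvector of $L_n$ is
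\[
\{-p\},\qquad\{-p,0\},\qquad\{-p,0,p\}\qquad\text{or}\qquad\{-p,0,p,2p,\dots\}.
\]
All four occur. The last one forces the $p$-reduction and the string equation (Theorem 4).
\item The constraints with $n\ge2$ stated in \cite[Theorem 2]{THSC} hold for no $q$-KdV solution, and the same is true for every $p$-reduction (Theorem 5).
\end{enumerate}
At $x=0$ these are statements about the classical KP hierarchy. To our knowledge the classification is new there too.

Section 2 relates additional symmetries to the Sato Grassmannian. Section 3 contains the classification. Section 4 translates it into constraints on the $\tau$ function, and Section 5 discusses its scope.

We close this section with the notation of $q$-calculus. The number $q\in\C^*$ is not a root of unity, and $\partial_qf(x)=(f(qx)-f(x))/((q-1)x)$. Put
\[
\xi(t,z)=\sum_{i\ge1}t_iz^i,\qquad [z]=\Big(\frac{z^i}{i}\Big)_{i\ge1},\qquad
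[x]_q=\Big(\frac{(1-q)^ix^i}{i(1-q^i)}\Big)_{i\ge1},
\]
and $\tilde t=t+[x]_q$. The $q$-exponent is $e_q^{xz}=e^{\xi([x]_q,z)}$. It satisfies $\partial_qe_q^{xz}=ze_q^{xz}$.

\section{$q$-KP hierarchy and its additional symmetries}

Fix a base point $c=(c_1,c_2,\dots)$ with finitely many nonzero entries, and let $\R=\C[[x,t-c]]$. Let $v$ be the valuation on $\R$ in which $x$ has weight $1$ and $t_i-c_i$ has weight $i$. A \emph{solution} of the $q$-KP hierarchy is an operator $S=1+\sum_{k\ge1}s_k\partial_q^{-k}$, $s_k\in\R$, such that
\[
\frac{\partial S}{\partial t_n}=-(L^n)_-S\quad(n\ge1),\qquad L=S\partial_qS^{-1}.
\]
Its wave function $w_q=(1+\sum s_kz^{-k})e^{\xi(\tilde t,z)}$ satisfies $Lw_q=zw_q$ and $\partial w_q/\partial t_n=(L^n)_+w_q$. Its $\tau$ function is defined, up to a factor depending on $x$, by $w_q=e^{\xi(\tilde t,z)}\tau_q(x,t-[z^{-1}])/\tau_q(x,t)$.

Let $\K=\C((z^{-1}))$, $\D=\K[\partial_z]$ and $\H=\K e^{\xi(c,z)}$. Then $\D$ acts on $\H$. We write $\deg$ for the highest power of $z$ in $a\in\K$, and set $\deg(ae^{\xi(c,z)})=\deg a$. A \emph{plane} is a subspace $W\subset\H$ that has a basis with degrees $0,1,2,\dots$.

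By Sato's theorem \cite{Di2}, planes correspond bijectively to KP $\tau$ functions $\tau\in\C[[t-c]]$ with $\tau(c)=1$. The plane is spanned by the Taylor coefficients at $t=c$ of $w=e^{\xi(t,z)}\tau(t-[z^{-1}])/\tau(t)$. The coefficients of the powers of $t_1-c_1$ already span it.

A plane has no nonzero element of negative degree. Looking at the terms of lowest valuation gives the following fact.
\begin{itemize}
\item[$(*)$] If all Taylor coefficients of $\big(\sum_{k\ge1}a_kz^{-k}\big)e^{\xi(\tilde t,z)}$, $a_k\in\R$, lie in a plane, then all $a_k$ vanish.
\end{itemize}

Iliev \cite{Il} showed that $\tau(\tilde t)$ is a $q$-KP $\tau$ function for every KP $\tau$ function $\tau$. We also need the converse.

\begin{lemma}
The Taylor coefficients of $w_q$ span a plane $W$. If $\tau$ is the KP $\tau$ function of $W$, one may take $\tau_q=\tau(\tilde t)$.
\end{lemma}

\begin{proof}
The coefficient of $x^k$ in $w_q|_{t=c}$ has degree $k$, so these coefficients span a plane $W$. Each $t$-derivative of $w_q$ is a $q$-differential operator applied to $w_q$. Hence all Taylor coefficients of $w_q$ lie in $W$. Now apply $(*)$ to $w_q-w(\tilde t,z)$.
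\end{proof}

Consider series $E=\sum_{k\in\Z}a_k\partial_q^k$, $a_k\in\R$, with $v(a_k)-k$ bounded below. Those with $E_-=0$ form an algebra of $q$-differential operators, possibly of infinite order. We have $\partial_q^kw_q=(z^k+\text{lower powers})e^{\xi(\tilde t,z)}$. So the map $E\mapsto Ew_q$ is unitriangular, and it is a bijection onto the series $\sum a_kz^ke^{\xi(\tilde t,z)}$ with $v(a_k)-k$ bounded below. The latter space is stable under $\D$. Therefore each $D\in\D$ determines a unique series $D^\flat$ with
\[
D^\flat w_q=Dw_q .
\]
In particular $z^\flat=L$. We define the Orlov--Shulman operator by $M=(\partial_z)^\flat$, and put $M^mL^n=(z^n\partial_z^m)^\flat$. This agrees with the identity $Mw_q=\partial_zw_q$ of \cite{THSC} and avoids products of doubly infinite series. The additional symmetry attached to $D$ is $\partial_D^*S=-(D^\flat)_-S$.

To describe its action on $\tau_q$, use the vertex operator
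\[
X(z,y)=e^{\xi(\tilde t,y)-\xi(\tilde t,z)}\exp\Big(\sum_{k\ge1}\frac{z^{-k}-y^{-k}}{k}\frac{\partial}{\partial t_k}\Big).
\]
For $D=\sum a_m(z)\partial_z^m$ set
\[
\widehat D=\res_z\sum_m a_m(z)\,\partial_y^m\frac{X(z,y)-1}{y-z}\Big|_{y=z}.
\]
Together with the constants, these operators form $W_{1+\infty}$. Put $J_n=\partial/\partial t_n$ and $J_{-n}=n\tilde t_n$ for $n>0$, and $J_0=0$. Put also
\[
L_n=\frac12\sum_{k\in\Z}:\!J_kJ_{n-k}\!:\,,\qquad \ell_f=f\partial_z+\frac12f'\quad(f\in\K).
\]
Then $D=z^n$ gives $\widehat D=J_n$, and $D=\ell_{z^{n+1}}$ gives $\widehat D=L_n$. The $L_n$ satisfy the Virasoro relations with central charge $1$.

We use the Adler--Shiota--van Moerbeke formula \cite{ASM,Di1} for the classical hierarchy in the following form. Let $F=(\widehat D|_{x=0}\,\tau)/\tau$. Then
\begin{equation}\label{asvm}
Dw+\big(F(t-[z^{-1}])-F(t)\big)w
\end{equation}
is the result of applying to $w$ the differential part of the classical Orlov--Shulman operator of $D$. In particular, all Taylor coefficients of \eqref{asvm} lie in $W$. The next lemma is the $q$-version of the Kac--Schwarz correspondence \cite{KS,FKN}.

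\begin{lemma}
For $D\in\D$ the following are equivalent:
\begin{enumerate}
\item[(a)] $DW\subset W$;
\item[(b)] $(D^\flat)_-=0$;
\item[(c)] $\widehat D\tau_q=\lambda\tau_q$ for some $\lambda\in\C[[x]]$.
\end{enumerate}
In this case $\lambda$ is a constant. Moreover, if $\widehat D\tau_q/\tau_q$ is merely independent of $t_1$, then $(D+b)W\subset W$ for some $b\in\K$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $(D^\flat)_+w_q$ lie in $W$, and $(D^\flat)_-w_q$ has the form considered in $(*)$. So (a) is equivalent to (b).

By Lemma 1, $\widehat D\tau_q/\tau_q=F(\tilde t)$. If (a) holds, then \eqref{asvm} and $(*)$ give $F(t-[z^{-1}])=F(t)$, so $F$ is constant. If (c) holds, then setting $x=0$ shows that $F$ is constant, and \eqref{asvm} gives (a).

Finally, let $F$ be independent of $t_1$, and put $t_k=c_k$ for $k\ge2$ in \eqref{asvm}. The bracket becomes a series $b\in\K$. Thus $D+b$ maps the $t_1$-Taylor coefficients of $w$ into $W$, and these span $W$.
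\end{proof}

The \emph{constraint algebra} of a solution is the associative algebra
\[
\A=\{D\in\D:\ DW\subset W\}.
\]
Let $\A_m$ be the space of its elements of order at most $m$ in $\partial_z$. A series $a\in\K$ lies in $\A_0$ exactly when $a(L)$ is a $q$-differential operator. We call the solution \emph{reduced} if $\A_0\ne\C$, and \emph{$p$-reduced} if $z^p\in\A_0$. Note that $\A_0$ has no nonzero element of negative degree.

\section{String equations of the $q$-KP hierarchy}

A \emph{negative constraint of level} $p\ge1$ is an operator
\[
Q=f\partial_z+b\in\A_1,\qquad \deg f=1-p .
\]
By Lemma 2 it is the same thing as an equation
\[
\Big(\sum_{n\le-p}f_nL_n+\sum_{n\le n_0}b_nJ_n\Big)\tau_q=\lambda\tau_q,\qquad f_{-p}\ne0,
\]
with constant coefficients.

If $\res_z(1/f)=0$, choose $P\in\K$ with $P'=1/f$. Then $\deg P=p$ and $[Q,P]=1$. Let $\B\subset\D$ be the Weyl algebra generated by $P$ and $Q$. It has the basis $P^kQ^m$, $k,m\ge0$.

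The map $D\mapsto D^\flat$ reverses products in $\A$. So if $P\in\A$ as well, we obtain the \emph{string equation}
\begin{equation}\label{string}
[P(L),Q^\flat]=1
\end{equation}
between $q$-differential operators. For $P=z^p$ and $Q=\frac1p\ell_{z^{1-p}}$, the conditions $P,Q\in\A$ read
\begin{equation}\label{std}
(L^p)_-=0,\qquad (ML^{1-p})_-=\frac{p-1}{2}L^{-p}.
\end{equation}
Then \eqref{string} becomes the equation $[L^p,\frac1p(ML^{1-p})_+]=1$ of \cite{THSC}.

The key observation is that $\ad Q$ is locally nilpotent on $\A$. We exploit this in the manner of Dixmier \cite{Dx}.

\begin{lemma}
Let $Q$ be a negative constraint. If $\res_z(1/f)\ne0$, then $\A=\C[Q]$. Otherwise $\A\subset\B$, with equality if and only if the solution is reduced.
\end{lemma}

\begin{proof}
Put $\delta=f\partial_z$, so that $\deg\delta a\le\deg a-p$ for $a\in\K$. Write $D\in\A$ as $D=\sum_{j=0}^ma_jQ^j$ with $a_j\in\K$. Then
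\[
D_k=(\ad Q)^kD=\sum_{j=0}^m\delta^k(a_j)\,Q^j\in\A .
\]
The operator $Q$ raises degrees in $\H$ by a bounded amount. Hence, for large $k$, $D_k$ sends every element of $W$ of degree at most $m$ to an element of $W$ of negative degree, that is, to $0$. These elements form a space of dimension $m+1$. A nonzero differential operator of order at most $m$ has a kernel of dimension at most $m$ in $\H$. So $D_k=0$, and $\delta^ka_j=0$ for all $j$.

If some nonconstant series is killed by a power of $\delta$, then $\delta P=1$ has a solution in $\K$. This happens exactly when $\res_z(1/f)=0$. In that case $\ker\delta^k$ consists of the polynomials in $P$ of degree less than $k$. This proves $\A=\C[Q]$ in the first case and $\A\subset\B$ in the second.

Finally, $\A_0\subset\C[P]$ is stable under $\ad Q=d/dP$. If $\A_0\ne\C$, it contains $P$, and so $\A=\B$.
\end{proof}

For $\alpha\in\C$ put $e_k=P^kQ+\alpha kP^{k-1}$, $k\ge0$. This is the normal form of \cite{Pl}. From $[Q,P]=1$ we get $[e_j,e_k]=(k-j)e_{j+k-1}$ and
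\begin{align*}
e_0e_3&=P^3Q^2+(3+3\alpha)P^2Q+6\alpha P,\\
e_1e_2&=P^3Q^2+(2+3\alpha)P^2Q+(2\alpha+2\alpha^2)P .
\end{align*}
Therefore
\begin{equation}\label{quad}
e_0e_3-e_1e_2-e_2=2\alpha(1-\alpha)P .
\end{equation}
Quadratic relations of this type, and the special role of $\alpha=0,1$, are known from the theory of tensor density modules; see \cite{CG}.

\begin{theorem}
Suppose that a solution of the $q$-KP hierarchy has a negative constraint $Q$. After adding a constant to $Q$, exactly one of the following holds. Angle brackets denote the linear span.
\begin{enumerate}
\item[I.] $\A_1=\langle1,Q\rangle$.
\item[II.] $\A_1=\langle1,Q,PQ\rangle$.
\item[III.] $\A_1=\langle1,e_0,e_1,e_2\rangle$ for some $\alpha\in\C$.
\item[IV.] $\A_1=\langle1,e_0,e_1,e_2,\dots\rangle$, where either $\alpha=0$ and $\A=\C\oplus\B Q$, or $\alpha=1$ and $\A=\C\oplus Q\B$.
\item[V.] $\A=\B$, and the string equation \eqref{string} holds.
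\end{enumerate}
The solution is reduced only in class V. In every class, all negative constraints lie in $\C Q+\A_0$.
\end{theorem}

\begin{proof}
If $\res_z(1/f)\ne0$, Lemma 3 gives class I. Otherwise it gives $\A_1\subset\C[P]Q+\C[P]$. Since $\deg(P^kf)\ge1$ for $k\ge1$, the last assertion follows. If $\A_0\ne\C$, we are in class V. From now on let $\A_0=\C$.

The coefficients of $Q$ in the elements of $\A_1$ form a subspace of $\C[P]$ that is stable under $d/dP$. So they are all the polynomials of degree less than $d$, for some $1\le d\le\infty$. The case $d=1$ is class I.

Let $d\ge2$, and take $PQ+\beta(P)\in\A_1$. Its commutator with $Q$ shows that $d\beta/dP\in\A_0=\C$. We add this constant to $Q$, and then $h=PQ\in\A$. We have
\[
[h,P^kQ^m]=(k-m)P^kQ^m ,
\]
so $\A$ is a sum of eigenspaces of $\ad h$. Hence $\A_1$ is spanned by $1$, $Q$, $h$ and elements $P^kQ+\alpha_kP^{k-1}$ with $2\le k<d$. For $k\ge3$, taking the commutator with $Q$ and using $\A_0=\C$ gives $(k-1)\alpha_k=k\alpha_{k-1}$. Thus $\alpha_k=k\alpha$ with $\alpha=\alpha_2/2$. The cases $d=2$ and $d=3$ are classes II and III.

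Let $d\ge4$. Then $[e_2,e_k]=(k-2)e_{k+1}$ gives $d=\infty$. Since $P\notin\A$, eq.~\eqref{quad} gives $\alpha\in\{0,1\}$. If $\alpha=0$, the products $e_kQ^m$ span $\B Q$. As $\B=\C[P]\oplus\B Q$ and $\A\cap\C[P]=\C$, we get $\A=\C\oplus\B Q$. If $\alpha=1$, then $e_k=QP^k$, and the same argument applies to $Q\B$.
\end{proof}

We next compute the constraints of higher order in classes II and III. For this we need a lemma.

\begin{lemma}
If a solution with a negative constraint $Q$ is not reduced, then $Q$ raises the degree of every nonzero element of $\H$ by the same integer $s\ge1$. In particular, $Q$ is bijective on $\H$ and $\dim W/Q^kW=ks$.
\end{lemma}

\begin{proof}
Write $Q(ae^{\xi(c,z)})=(\delta a+\tilde ba)e^{\xi(c,z)}$ with $\tilde b\in\K$. If $\deg\tilde b\ge1$, take $s=\deg\tilde b$.

Otherwise $Q-\mu$ lowers degrees for some $\mu\in\C$. It is then locally nilpotent on $W$, and it kills an element $\phi\in W$ of degree $0$. Write $W=U\phi$ with $U\subset\K$. Since $(Q-\mu)(a\phi)=\delta(a)\phi$, the infinite-dimensional space $U$ is stable under $\delta$, and $\delta$ is locally nilpotent on it. As in the proof of Lemma 3, this forces $U=\C[P]$. So $P\in\A_0$, a contradiction.
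\end{proof}

\begin{theorem}
Suppose that the negative constraint $Q$ raises degrees by $s\ge1$ and that $h=PQ\in\A$. This is the case in classes II, III and IV. Let $m_k(u)$ be the minimal polynomial of $h$ on $W/Q^kW$, and put
\[
\pi_k(u)=\frac{m_k(u)}{\gcd\big(m_k(u),\,(u+1)(u+2)\cdots(u+k)\big)} .
\]
Then
\[
\A=\bigoplus_{k\ge0}Q^k\C[h]\ \oplus\ \bigoplus_{k\ge1}P^k\pi_k(h)\C[h].
\]
\end{theorem}

\begin{proof}
Since $hQ^k=Q^k(h-k)$, the operator $h$ acts on $W/Q^kW$. By Lemma 3, $\A$ is the sum of its intersections with the eigenspaces $Q^k\C[h]$ and $P^k\C[h]$ of $\ad h$ in $\B$. The former lie in $\A$.

For the latter, use $Q^kP^k=(h+1)\cdots(h+k)$ and the injectivity of $Q$. They show that $P^ka(h)W\subset W$ if and only if
\[
(h+1)\cdots(h+k)\,a(h)\,W\subset Q^kW .
\]
This means that $m_k$ divides $(u+1)\cdots(u+k)a(u)$, that is, $\pi_k$ divides $a$.
\end{proof}

Class IV consists of Darboux transforms of solutions of the string equation, in the following sense.

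\begin{corollary}
In class IV there is a subspace $V\subset\H$, stable under $P$ and $Q$, such that
\[
QW\subset V\subset W\quad(\alpha=0)\qquad\text{or}\qquad W\subset V\subset Q^{-1}W\quad(\alpha=1).
\]
Thus $V$ and $W$ differ by at most $s$ dimensions. Conversely, a plane in this position relative to a $\B$-stable subspace is in class IV or V.
\end{corollary}

\begin{proof}
Take $V=\B QW$ or $V=\B W$, respectively, and use Lemma 4. Conversely, the two chains of inclusions give $\B Q\subset\A$ and $Q\B\subset\A$, respectively. So $\A_1$ is infinite-dimensional.
\end{proof}

It remains to show that no class is empty. We adapt the recursion of Schwarz \cite{Sc}, allowing a pole at $Q=0$.

\begin{lemma}
Let $p,s\ge1$ be coprime, and write $i+p=d_is+\sigma(i)$ with $0\le i,\sigma(i)<s$. Let $R=(R_{ij})_{0\le i,j<s}$ be a constant lower triangular matrix and let $\varepsilon\in\C$. Put
\[
\xi(c,z)=\frac{p\,z^{p+s}}{p+s},\qquad P=z^p,\qquad Q=\frac1p\big(\ell_{z^{1-p}}-(\tr R)z^{-p}\big).
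\]
Then there are $\phi_i\in\H$ with $\deg\phi_i=i$ such that
\begin{equation}\label{sys}
P\phi_i=Q^{d_i}\phi_{\sigma(i)}+Q^{-1}\sum_jR_{ij}\phi_j+\varepsilon Q^{-2}\phi_i\qquad(0\le i<s).
\end{equation}
\end{lemma}

\begin{proof}
We first solve \eqref{sys} in $\K$, with $Q$ and $\phi_i$ replaced by
\[
Q_1=\frac1p\ell_{z^{1-p}}+\sum_{k\ge0}\beta_kz^{s-k},\qquad \psi_i=\sum_{k\ge0}\chi_{ik}z^{i-k},\qquad \beta_0=\chi_{i0}=1 .
\]
The leading terms agree. For $k\ge1$, the coefficient of $z^{i+p-k}$ gives
\[
\chi_{ik}-\chi_{\sigma(i)k}-d_i\beta_k=\gamma_{ik},
\]
where $\gamma_{ik}$ depends only on the $\beta_l$ and $\chi_{jl}$ with $l<k$. The permutation $\sigma$ is an $s$-cycle and $\sum_id_i=p$. So this system is solvable, with $\beta_k=-\frac1p\sum_i\gamma_{ik}$.

The terms involving $\ell_{z^{1-p}}$, $R$ or $\varepsilon$ do not appear before $k=p+s$. We may therefore take $\beta_k=\chi_{ik}=0$ for $0<k<p+s$. Since $\ell_{z^{1-p}}z^n=(n-\frac{p-1}2)z^{n-p}$, we then have
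\[
\gamma_{i,p+s}=R_{ii}+\frac1p\sum_{r=0}^{d_i-1}\Big(\sigma(i)+rs-\frac{p-1}2\Big).
\]
As $i$ and $r$ vary, $\sigma(i)+rs$ runs once through $0,\dots,p-1$. Hence $\beta_{p+s}=-\frac1p\tr R$, and $Q_1-Q=z^s+O(z^{-p-1})$.

Consequently there is $G=(1+O(z^{-1}))e^{\xi(c,z)}$ with $\frac1pz^{1-p}G'/G=Q_1-Q$. Then $Q\circ G=G\circ Q_1$, and $\phi_i=G\psi_i$ solves \eqref{sys}.
\end{proof}

\begin{theorem}
For every $q$ and every level $p\ge1$, each of the five classes occurs. Classes I, II, III and V occur with $Q=\frac1p\ell_{z^{1-p}}$, and class III does so with $\alpha=\frac12$.
\end{theorem}

\begin{proof}
In Lemma 5, $Q$ raises degrees by $s$. So $W=\bigoplus_i\C[Q]\phi_i$ is a plane with the negative constraint $Q$. By Iliev's theorem it gives a $q$-KP solution.

Take $R=0$ and $\varepsilon=1$. For every $\mu\in\C$ we have
\[
(Q+\mu)P\phi_0\equiv(Q^{-1}+\mu Q^{-2})\phi_0\pmod W .
\]
The right side has degree $-s$, so it is not in $W$. Each of the classes II--V contains some operator $(Q+\mu)P$. Hence the solution is in class I.

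Now let $\varepsilon=0$. From $h=QP-1$ and \eqref{sys} we get $h\phi_i\in W$. Since $hQ^j=Q^j(h-j)$, we have $h\in\A$. Moreover $h+1$ acts on $W/QW$ by the transpose of $R$. We apply Theorem 2, noting that $e_{k+1}=P^k(h+\alpha(k+1))$.
\begin{itemize}
\item For $R=0$ we get $\pi_1=1$. This is class V.
\item For $s=p+1$ and $R=\mathrm{diag}(1,-1,0,\dots,0)$ we get $\pi_1=u(u+2)$. This is class II.
\item For $s=p+1$ and $R_{10}=1$, with all other entries zero, we get $\pi_1=u+1$. So $P\notin\A$, and $e_2\in\A$ with $\alpha=\frac12$. This is class III.
\item For $s=1$ and $R=N\in\C$, the eigenvalues of $h$ on $W/Q^kW$ are $N-1,\dots,N-k$. Hence
\begin{equation}\label{penner}
m_k(u)=\prod_{j=1}^k(u+j-N).
\end{equation}
For $N=1$ we get $\pi_k=u$, and for $N=-1$ we get $\pi_k=u+k+1$. These are the two forms of class IV.
\end{itemize}
In the examples of classes I, II, III and V we have $\tr R=0$, which gives the last assertion.
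\end{proof}

\begin{remark}
For $p=2$ and $s=1$, up to a rescaling of $z$, $W$ is the plane of the Kontsevich--Penner model with parameter $N$ \cite{Al}. The value $N=0$ gives the Witten--Kontsevich solution, and $N=1$ gives open intersection theory. Theorem 2 and \eqref{penner} determine its whole constraint algebra. In particular, $\deg\pi_k=k$ for $N\notin\Z$, and $\deg\pi_k=\min(k,|N|)$ for $N\in\Z$.
\end{remark}

\section{Constraints on the $\tau$ function of the $q$-KP hierarchy}

We now turn to the generators $L_n$ themselves. For an arbitrary solution put
\[
I(\tau_q)=\{n\in\Z:\ L_n\tau_q\in\C[[x]]\,\tau_q\}.
\]

\begin{theorem}
Let $p\ge1$ and $-p\in I(\tau_q)$. Then $I(\tau_q)$ is one of the sets
\[
\{-p\},\qquad\{-p,0\},\qquad\{-p,0,p\},\qquad\{pn:\ n\ge-1\},
\]
and each of them occurs. The last case holds if and only if the solution is $p$-reduced. In that case \eqref{std} holds, and
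\begin{equation}\label{vir}
\frac{\partial\tau_q}{\partial t_{pk}}=0\quad(k\ge1),\qquad
\Big(L_{pn}+\frac{p^2-1}{24}\delta_{n,0}\Big)\tau_q=0\quad(n\ge-1).
\end{equation}
Moreover, $\tau_q$ is then an eigenvector of $\widehat D$, $D\in\D$, if and only if $D$ is a linear combination of the operators
\[
D_{km}=z^{pk}\,(\ell_{z^{1-p}})^m,\qquad k,m\ge0 .
\]
The eigenvalue of $\widehat D_{km}$ is $0$ for $k\ne m$.
\end{theorem}

\begin{proof}
Take $P=z^p$ and $Q=\frac1p\ell_{z^{1-p}}$. If $n\in I(\tau_q)$, then $\ell_{z^{n+1}}\in\B$ by Lemmas 2 and 3. Its leading coefficient must lie in $z^{1-p}\C[z^p]$, so $n=p(k-1)$ with $k\ge0$. For such $n$,
\[
\frac1p\ell_{z^{n+1}}=P^kQ+\frac k2P^{k-1}.
\]
This is $e_k$ with $\alpha=\frac12$. Since $[Q,e_k]=ke_{k-1}$, the values of $k$ that occur form an initial segment of $0,1,2,\dots$.

If this segment contains $3$, then \eqref{quad} gives $P\in\A$. If $P\in\A$, then $\A=\B$ and every $k$ occurs. This proves the list, the criterion for the last case, and the description of all constraints in that case. The four sets are realized by the examples of classes I, II, III and V in Theorem 3.

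It remains to find the eigenvalues. A commutator of two operators that have $\tau_q$ as an eigenvector annihilates $\tau_q$. The operator $\widehat D_{km}$ is a sum of monomials in the $J_i$ of total index $p(k-m)$, and $[L_0,J_i]=-iJ_i$. So $[L_0,\widehat D_{km}]=-p(k-m)\widehat D_{km}$, and $\widehat D_{km}\tau_q=0$ for $k\ne m$. The same argument applies to $J_{pk}$ and to $L_{pn}$ with $n\ne0$. The eigenvalue of $L_0$ follows from $[L_p,L_{-p}]=2pL_0+(p^3-p)/12$.
\end{proof}

The fact that \eqref{std} implies these constraints is known \cite{FKN,AM,THC}. Theorem 4 shows that there are no others. It also gives the following converse.

\begin{corollary}
Let $p\ge1$ and $k\ge2$. For any solution of the $q$-KP hierarchy, the two equations
\[
L_{-p}\tau_q=0,\qquad L_{kp}\tau_q=0
\]
are equivalent to the $p$-reduction together with the string equation \eqref{std}. This fails for $k=0$ and $k=1$, even when the second equation is allowed an eigenvalue.
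\end{corollary}

For the $p$-reduced hierarchy, $p\ge2$, it is customary to omit the times $t_{kp}$ and to work with
\[
L^{(p)}_n=\frac1{2p}\sum_{p\nmid k}:\!J_kJ_{pn-k}\!: .
\]
The operators $L^{(2)}_{-n}$ are the generators (4.6) of \cite{THSC}, where we read the quadratic term as $\tilde t_{2k-1}\tilde t_{2l-1}$. They differ from $\frac12L_{-2n}$, so they need a separate argument.

\begin{theorem}
Let $p\ge2$ and $n\ge2$. For every $p$-reduced solution, $L^{(p)}_{-n}\tau_q/\tau_q$ depends on $t_1$. In particular, $L^{(p)}_{-n}\tau_q\ne0$.
\end{theorem}

\begin{proof}
We have $z^{kp}\in\A_0$ for $k\ge1$. By Lemma 2, each $J_{kp}$ with $k\ge1$ acts on $\tau_q$ as a constant. Hence
\[
L_{-pn}-pL^{(p)}_{-n}=\frac12\sum_{k\in\Z}:\!J_{kp}J_{-pn-kp}\!:
\]
multiplies $\tau_q$ by a series in $\tilde t_p,\tilde t_{2p},\dots$.

If the assertion fails, then $L_{-pn}\tau_q/\tau_q$ is independent of $t_1$. By Lemma 2, $\ell_{z^{1-pn}}+b\in\A$ for some $b\in\K$. Its commutator with $z^p$ is $pz^{p-pn}$. This is an element of $\A_0$ of negative degree, which is impossible.
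\end{proof}

\begin{remark}
The string equation for $L^2$ has solutions, by Theorem 3. So Theorem 2 of \cite{THSC} is valid only for $n=1$. No other choice of the integration constant $C(t_2,t_3,\dots;x)$ used there can repair it. The proof in \cite{THSC} applies the string equation for $L^{2n}$, which does not follow from the one for $L^2$.
\end{remark}

Finally, Virasoro constraints force a reduction even when none of them is negative.

\begin{theorem}
If $\ell_{f_1},\ell_{f_2},\ell_{f_3}\in\A$, then the Wronskian $\Wr(f_1,f_2,f_3)$ lies in $\A_0$. Consequently:
\begin{enumerate}
\item[(a)] if $i,j,k\in I(\tau_q)$ are distinct, then $i+j+k\ge0$ and $(L^{i+j+k})_-=0$;
\item[(b)] a solution with four linearly independent constraints $\ell_f$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g_1=f_2f_3'-f_2'f_3$, and define $g_2,g_3$ cyclically. Then $\ell_{g_1}=[\ell_{f_2},\ell_{f_3}]\in\A$, and likewise for $g_2,g_3$. Expansion of determinants gives
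\[
\sum f_ig_i=\sum f_i'g_i=0,\qquad \sum f_i''g_i=\Wr .
\]
Differentiating, we get $\sum f_ig_i'=0$, $\sum f_i'g_i'=-\Wr$ and $\sum f_ig_i''=\Wr$. Now
\[
\ell_f\ell_g=fg\,\partial_z^2+\Big(\frac32fg'+\frac12f'g\Big)\partial_z+\frac12fg''+\frac14f'g' .
\]
Therefore $\sum_i\ell_{f_i}\ell_{g_i}=\frac14\Wr$, and this lies in $\A_0$.

Part (a) follows from
\[
\Wr(z^{i+1},z^{j+1},z^{k+1})=(j-i)(k-i)(k-j)z^{i+j+k}.
\]
For (b), take linear combinations so that the four series have distinct degrees. By the same formula, the Wronskians of their four triples are nonzero and have distinct degrees. So they are not all constant.
\end{proof}

\section{Conclusions and discussions}

One negative Virasoro constraint determines a Weyl algebra that contains every $W_{1+\infty}$ constraint of the solution. Modulo constants, the first order constraints span a space of dimension $1$, $2$, $3$ or $\infty$. In the infinite-dimensional case the solution either satisfies a string equation, or is a Darboux transform of one as in open intersection theory. The classification and the eigenvalues do not depend on $q$, which enters only through the shift $t\to\tilde t$.

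Some questions are not settled here. In class I we determine $\A_1$, but for higher orders we prove in general only the inclusion $\A\subset\B$. When there is no negative constraint, Theorem 6 covers the operators $\ell_f$ but not general operators $f\partial_z+b$. Constraints outside $W_{1+\infty}$, such as those found in \cite{Al}, are not classified. Roots of unity $q$ and solutions that are singular at $x=0$ are also excluded, since the proof of Lemma 1 does not apply to them.

\end{document}
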